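# A short self-contained proof of near-optimal fault-tolerant labels for Steiner connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhanja and Petruschka proved that an $n$-vertex graph with $k$ terminals admits labels of $k^{1-1/f}\cdot\mathrm{poly}(f,\log n)$ bits such that the labels of any $f$ failed vertices determine whether the surviving terminals remain connected. Their proof builds on fault-tolerant $s$–$t$ connectivity labels and the Duan–Pettie decomposition. We give a short proof that uses neither. Its tools are depth-first search, polynomials over a prime field, and Hall's theorem. Our labels have $O(fk^{1-1/f}\log n+f^3\log^8 n)$ bits and are computed deterministically in polynomial time. They also determine the exact number of components that contain a terminal.

## 1. Introduction

Let $G=(V,E)$ be a simple undirected graph with $n\ge2$ vertices, let $U\subseteq V$ be a set of $k\ge1$ terminals, and let $f\ge1$. A set $F\subseteq V\cup E$ is a *Steiner cut* if at least two components of $G-F$ contain a terminal. We want to label the vertices and edges so that, whenever $1\le|F|\le f$, the labels of the elements of $F$ alone determine whether $F$ is a Steiner cut. Terminals may themselves fail.

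### Previous results

Long, Pettie and Saranurak [LPS25] proved a lower bound of $\Omega(n^{1-1/f}/f)$ bits for $U=V$, which implies $\Omega(k^{1-1/f}/f)$ in general. Jiang, Parter and Petruschka [JPP25] nearly matched it for $U=V$. Bhanja and Petruschka [BP25] obtained $k^{1-1/f}\cdot\mathrm{poly}(f,\log n)$ bits for every $U$, with a deterministic polynomial-time construction. To my knowledge, theirs is the only previous proof of this theorem. It rests on two substantial results.

- **Pairwise labels.** These decide whether $s$ and $t$ are connected in $G-F$, given the labels of $s$, $t$ and $F$. The known constructions with $\mathrm{poly}(f,\log n)$ bits use low-degree or expander hierarchies. The deterministic bounds are $O(f^7\log^{13}n)$ [PPP24], $O(f^4\log^{7.5}n)$ [LPS25] and, most recently, $\tilde O(f^2)$ [Lon26]. Each label in [BP25] stores $O(k^{1-1/f})$ pairwise labels. The scheme of [JPP25] also relies on pairwise labels.
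- **The low-degree Steiner forest decomposition** of Duan and Pettie [DP20]. A relaxed version, designed for centralized oracles, has recently been given a simple construction [BFSW26].

### What is new

We prove the following theorem directly.

**Theorem.** *A deterministic polynomial-time algorithm assigns to each vertex and edge a label of*
$$O\big(f\,k^{1-1/f}\log n+f^3\log^8 n\big)$$
*bits with the following property. For every $F\subseteq V\cup E$ with $1\le |F|\le f$, the number of components of $G-F$ that contain a terminal can be computed in polynomial time from the labels of $F$.*

Since $F$ is a Steiner cut exactly when this number is at least two, this implies the main theorem of [BP25] in full.

The main contribution is the proof. It uses no pairwise labels, low-degree trees, expanders, sketches or sparsifiers, and it assumes only textbook facts. The statement also gains in two ways. The labels count components, and the factor multiplying $k^{1-1/f}$ is $O(f\log n)$ rather than the length of a pairwise label. The additive term is not optimized, and for small $k$, combining [BP25] with [Lon26] gives a better dependence on $f$.

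### Idea and credits

We decompose the graph recursively into *regions* and path *segments*, so that disjoint regions are never adjacent. After the failures, the maximal undamaged parts partition the surviving graph. Only $O(f\log n)$ of these parts are segments, and the failed vertices can list them. All connections between these segments are generated by chains of at most three parts, which a small family of precomputed subgraphs detects. A component containing none of these segments is a single region whose neighbors have all failed. We count such regions by storing a counter at one of those neighbors.

Separating the subtrees that hang off a depth-first search (DFS) tree from the rest follows Kosinas's centralized oracles [Kos23, Kos25]. Our decomposition is a variant of the heavy-path decomposition [ST83], which was used for labels under two failures in [PP22]. Lemma 3 is the Reed–Solomon hit-and-miss construction of [KP21]; such families were used for sparsification in [PPP24]. Storing answers for small vertex sets, and the count behind the exponent $1-1/f$, come from [JPP25, BP25]. We prove everything we use from these sources.

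### Conventions

It suffices to treat vertex failures. As in [BP25], subdivide each edge by a new nonterminal vertex and give the edge that vertex's label. This preserves $k$ and the answer to every query, and it changes $\log n$ by a constant factor. So from now on $F\subseteq V$, and we may assume $f\le n$.

Number the vertices $1,\dots,n$ so that **the terminals are $1,\dots,k$**. Put $d=\lceil\log_2 n\rceil+1$. For $C\subseteq V$, let $N(C)$ be the set of vertices outside $C$ that have a neighbor in $C$. Two disjoint vertex sets are *adjacent* if an edge joins them.

## 2. Three ingredients

### 2.1 Clusters

We build a rooted forest whose nodes, called *clusters*, are connected vertex sets. Each cluster is either a *region* or a *segment*. The roots are the components of $G$, and they are regions.

- **Children of a region $C$.** Take a DFS tree of $G[C]$, rooted at a terminal if $C$ contains one. The vertices whose subtrees have more than $|C|/2$ vertices form a path $P$ starting at the root, called the *spine* of $C$. The children of $C$ are the segment $P$ and, as regions, the components of $G[C\setminus P]$.
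- **Children of a segment.** A segment is a path. If it has $s\ge2$ vertices, its children are the two segments formed by its first $\lceil s/2\rceil$ and its last $\lfloor s/2\rfloor$ vertices. A one-vertex segment is a leaf.

The children of a non-leaf cluster partition it, and the spines partition $V$. A region and its spine count as different clusters even if they have the same vertices.

**Lemma 1.**

(a) *There are $2n$ clusters, and each vertex lies in at most $2d$ of them.*

(b) *Disjoint regions are not adjacent.*

(c) *At most $k$ regions contain a terminal.*

*Proof.* (a) A spine with $s$ vertices accounts for one region and $2s-1$ segments, which gives $2n$ clusters in all. Every edge of $G[C]$ joins an ancestor and a descendant in the DFS tree. So the components of $G[C\setminus P]$ are the subtrees hanging off $P$, and each has at most $|C|/2$ vertices. Hence a vertex lies in at most $d$ regions. It lies in one spine, and therefore in at most $d$ segments.

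(b) All ancestors of a region are regions. So two disjoint regions lie either in different components of $G$, or in different components of $G[C\setminus P]$, where $C$ is their lowest common ancestor and $P$ is its spine.

(c) Each such region has a terminal on its spine, and the spines are disjoint. ∎

Given a failure set $F$, call a cluster *damaged* if it meets $F$, and *intact* otherwise. At most $2fd$ clusters are damaged. A *piece* is an intact cluster that is a root or has a damaged parent.

Every vertex outside $F$ lies in exactly one piece, namely the highest intact cluster containing it. Pieces are connected, so every component of $G-F$ is a union of pieces. Call a component of $G-F$ *hanging* if none of its pieces is a segment.

**Lemma 2.** *The hanging components are exactly the intact regions $C$ with $N(C)\subseteq F$.*

*Proof.* By Lemma 1(b), a hanging component consists of a single intact region, and its neighbors lie in $F$. Conversely, an intact region $C$ with $N(C)\subseteq F$ is a component of $G-F$. Its parent, if it has one, is a strictly larger connected set and so must meet $F$. Thus $C$ is a piece, and it is the only piece of its component. ∎

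### 2.2 Tests

Give the $2n\le 2^d$ clusters distinct $d$-bit names. By Bertrand's postulate, there is a prime $p$ with $6fd^2<p\le12fd^2$. For a cluster $A$, let $q_A$ be the polynomial over $\mathbb F_p$ of degree less than $d$ whose coefficients are the bits of the name of $A$.

A *test* is a tuple $\tau=(z,a,b,c)\in\mathbb F_p^4$. It *selects* the clusters $A$ with $q_A(z)\in\{a,b,c\}$. Each cluster is selected by at most $3p^3$ tests. Given $F$, a test is *safe* if it selects no damaged cluster.

**Lemma 3.** *Any three intact clusters $A_1,A_2,A_3$, not necessarily distinct, are selected by a common safe test.*

*Proof.* Consider the polynomials $q_{A_i}-q_B$ with $i\in\{1,2,3\}$ and $B$ damaged. There are at most $6fd$ of them. Each is nonzero and so has fewer than $d$ roots. Since $p>6fd^2$, some $z\in\mathbb F_p$ is a root of none of them. Take the test $(z,q_{A_1}(z),q_{A_2}(z),q_{A_3}(z))$. ∎

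Let $G_\tau$ be the subgraph of $G$ induced by the union of the clusters that $\tau$ selects. For a selected cluster $A$, define
$$\lambda_\tau(A)=\text{the smallest vertex in the component of }G_\tau\text{ containing }A .$$
Neither $G_\tau$ nor $\lambda_\tau$ depends on $F$. If $\tau$ is safe, then $G_\tau$ is a subgraph of $G-F$.

### 2.3 Owners

Call a region $C$ *relevant* if it contains a terminal and $|N(C)|\le f$. For $K\subseteq V$, let $\mu(K)$ be the number of relevant regions $C$ with $N(C)=K$. Let $\mathcal K$ be the family of nonempty sets $K$ with $\mu(K)>0$. By Lemma 1(c), $|\mathcal K|\le k$.

**Lemma 4.** *In polynomial time, one can assign to each $K\in\mathcal K$ an owner $x\in K$ so that each vertex owns at most $r=\lceil k^{1-1/f}\rceil$ sets.*

*Proof.* Take any $s\ge1$ sets from $\mathcal K$, and let their union have $t$ vertices. Each of these sets is the set of entries of some $f$-tuple over the union, so $s\le t^f$. Hence
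$$s=s^{1-1/f}\,s^{1/f}\le k^{1-1/f}\,t\le rt.$$
This is Hall's condition for the bipartite graph that has $r$ copies of each vertex and joins each $K$ to all copies of its elements. A maximum matching gives the owners. ∎

## 3. The labels

The label of a vertex $x$ contains the numbers $x,n,k,p,\mu(\emptyset)$ and three lists.

1. The name of every cluster containing $x$. For each relevant region $C$ among these, the list also gives $N(C)$.
2. The triple $(\text{name of }I,\ \tau,\ \lambda_\tau(I))$, for every segment $I$ whose parent contains $x$ and every test $\tau$ that selects $I$.
3. The pair $(K,\mu(K))$, for every set $K$ owned by $x$.

**Length.** List 1 takes $O(f\log^2n)$ bits. Every cluster has at most two segment children, so list 2 has at most $4d\cdot3p^3$ triples of $O(\log n)$ bits each, for a total of $O(f^3\log^8n)$ bits. List 3 takes $O(fk^{1-1/f}\log n)$ bits by Lemma 4. This gives the claimed length.

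**Construction time.** We run at most $n$ depth-first searches, find the components of the $p^4$ graphs $G_\tau$, and compute one bipartite matching. Since $f\le n$, all of this takes deterministic polynomial time.

## 4. Answering a query

From the labels of $F$, the decoder learns $F$ and the names of all damaged clusters. It can therefore tell whether a given test is safe. It counts the hanging and the non-hanging components separately.

### Hanging components

By Lemma 2, the number of hanging components that contain a terminal is
$$\alpha=\sum_{K\subseteq F}\mu(K)\;-\;\#\{\text{damaged relevant regions }C\text{ with }N(C)\subseteq F\}.$$
The decoder knows $\mu(\emptyset)$. Every other nonzero term of the sum appears in list 3 of the owner of $K$, and this owner lies in $K\subseteq F$. So the sum is found by scanning the stored pairs. Every damaged relevant region appears, with its name and its neighborhood, in list 1 of some failed vertex. Thus the decoder can compute $\alpha$.

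### Non-hanging components

The decoder builds a bipartite graph $Q$, with segments on one side and vertices of $G$ on the other. For each stored triple whose test $\tau$ is safe, it adds the nodes $I$ and $\lambda_\tau(I)$, if not already present, and joins them by an edge. Let $\beta$ be the number of components of $Q$ that have a terminal (a number at most $k$) among their vertex nodes.

**Lemma 5.** *Exactly $\beta$ non-hanging components of $G-F$ contain a terminal.*

*Proof.* The stored segments are exactly those with a damaged parent, and a safe test selects only intact clusters. No segment is a root. So the edges of $Q$ are exactly the pairs $(I,\lambda_\tau(I))$ in which $I$ is a segment piece and $\tau$ is a safe test selecting $I$. By Lemma 3, every segment piece occurs in $Q$.

Since $G_\tau\subseteq G-F$ for safe $\tau$, the two ends of each edge of $Q$ lie in the same component of $G-F$. Thus $Q$ is a disjoint union of nonempty graphs $Q_D$, one for each non-hanging component $D$, where $Q_D$ consists of the nodes lying in $D$. It remains to prove two claims.

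*First, $Q_D$ is connected.* Every vertex node has a segment neighbor, so it suffices to connect the segment pieces of $D$. Any two of them are joined by a sequence of distinct pieces in which consecutive pieces are adjacent. By Lemma 1(b), no two consecutive pieces are both regions. So it suffices to consider segment pieces $I,J$ that are adjacent to each other or to a common region piece $C$. By Lemma 3, some safe test $\tau$ selects $I$, $J$ and, in the second case, $C$. Then $I$ and $J$ lie in the same component of $G_\tau$, and $\lambda_\tau(I)=\lambda_\tau(J)$ is a common neighbor of $I$ and $J$ in $Q$.

*Second, $Q_D$ has a terminal node if and only if $D$ contains a terminal.* The vertex nodes of $Q_D$ lie in $D$, which gives one direction. Conversely, let $u\in D$ be a terminal and let $A$ be its piece. Since $D$ is non-hanging, Lemma 1(b) shows that $A$ is equal or adjacent to a segment piece $I$ of $D$. By Lemma 3, some safe test $\tau$ selects both $A$ and $I$. Then $\lambda_\tau(I)\le u\le k$, so $\lambda_\tau(I)$ is a terminal node of $Q_D$. ∎

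The decoder outputs $\alpha+\beta$, which is the number of components of $G-F$ that contain a terminal. Its running time is polynomial in the total length of the labels it reads. This proves the Theorem. ∎
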